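\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Bit}{\textsl{Bit}}
\newcommand{\Squares}{\textsl{Squares}}
\newcommand{\Exp}{\textsl{Exp}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Order types and widths of linear orders that capture $\FO(\Bit)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schweikardt and Schwentick constructed a linear order $\prec$ on $\NN$ for
which $\FO(<,\prec)$ is exactly as expressive as $\FO(\Bit)$. We determine all
order types that such an order can have. Among the ordinals, these are the
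computable ordinals from $\omega^2$ on. We also show that the two orders can be
replaced by their intersection, a single partial order of dimension two. For
every fixed $k$, its width on $\{0,\dots,n\}$ can be as small as
$O(\log^{(k)}n)$, and this is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many different built-in predicates give first-order logic the full power of
arithmetic on finite structures. We shall use the following classical
equivalences; proofs and original sources can be found in the
survey~\cite{Survey}.

\begin{thm}\label{thm:classical}
The logics $\FO(\Bit)$, $\FO(+,\times)$, $\FO(+,\Squares)$, and
$\FO(<,+,\times,\Exp,\Bit,\allowbreak\Squares)$ are equally expressive on
finite structures.
\end{thm}

Schweikardt and Schwentick~\cite{SS} added $\FO(<,\prec)$ to this list, for one
particular linear order $\prec$ on $\NN$. Their order has type
$\omega^2+\omega$, and it reverses subsets of $\{0,\dots,n\}$ of size
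$\Omega(\sqrt n)$. This article determines which order types are possible, and
how small the reversed sets can be made.

Two points of a linear order belong to the same \emph{block} if only finitely
many points lie between them. A \emph{block bound} for a linear order on $\NN$
is a function $g$ such that, for every $b$, the set $\{0,\dots,g(b)\}$ meets
more than $b$ blocks. Our main result is the following classification, in which
$\emptyset'$ denotes the halting problem.

\begin{thm}\label{thm:main}
Let $\tau$ be a countably infinite order type.
\begin{enumerate}[(a)]
\item There is an order $\prec$ of type $\tau$ on $\NN$ such that
$\FO(<,\prec)$ is at least as expressive as $\FO(\Bit)$ if, and only if, $\tau$
has infinitely many blocks.
\item There is an order $\prec$ of type $\tau$ on $\NN$ such that
$\FO(<,\prec)$ is exactly as expressive as $\FO(\Bit)$ if, and only if, some
computable order of type $\tau$ on $\NN$ has a $\emptyset'$-computable block
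bound.
\end{enumerate}
\end{thm}

For example, (b) applies to the order type of the rationals, and it applies to
an ordinal $\alpha$ iff $\omega^2\le\alpha<\omega_1^{\mathrm{CK}}$. In view of
(a), one might expect it to apply to every computable order with infinitely
many blocks. We show that this is false (Proposition~\ref{prop:example}).

Already for the least ordinal, $\omega^2$, one relation can do the work of both
orders. We write $\lhd$ for the intersection of $<$ and $\prec$. The
\emph{width} of this partial order is the maximum size of an antichain, i.e.,
of a set on which $\prec$ reverses $<$. By $\log^{(k)}$ we denote the $k$-fold
iterated logarithm.

\begin{thm}\label{thm:width}\leavevmode
\begin{enumerate}[(a)]
\item For every $k\ge1$ there is an order $\prec$ of type $\omega^2$ on $\NN$
such that $\FO(\lhd)$, $\FO(<,\prec)$, and $\FO(\Bit)$ are equally expressive,
and $\lhd$ has width $O(\log^{(k)}n)$ on $\{0,\dots,n\}$.
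\item If $\prec$ is any built-in linear order such that $\FO(<,\prec)$ defines
addition, then for some $k$ the width of $\lhd$ on $\{0,\dots,n\}$ is
$\Omega(\log^{(k)}n)$.
\end{enumerate}
\end{thm}

Two of the negative statements have predecessors. Cadilhac and
Paperman~\cite{CP} proved that first-order logic with $<$ and finite-degree
predicates has the Crane Beach property, which $\FO(\Bit)$ lacks. An order with
finitely many blocks is definable in their logic, so the ``only if'' part of
Theorem~\ref{thm:main}(a) also follows from their theorem. We give a direct
proof, because (b) needs an effective version. Results on
twin-width~\cite{TWW} imply that the width in Theorem~\ref{thm:width}(b) cannot
be bounded, and our locality lemma is a variant of arguments from that area
\cite{GPPT,Flip}.

Our constructions take two ideas from~\cite{SS}: columns that store the address
of the next column, and local order patterns that store unary predicates. The
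nesting of counters goes back to Stockmeyer~\cite{Stockmeyer}. Representing all
positions within a single zone is an idea used in~\cite{CP}, and
Grigorieff~\cite{Grigorieff} used padding to give every computable linear order
a copy of low complexity.

\bigskip
\textbf{Organisation.}
Section~\ref{sec:prelim} collects notation and standard facts.
Section~\ref{sec:narrow} proves Theorem~\ref{thm:width}(a).
All negative results are in Section~\ref{sec:negative}.
Section~\ref{sec:types} constructs the orders required by
Theorem~\ref{thm:main}, and Section~\ref{sec:final} contains some closing
comments.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{0,\dots,n\}$. Logarithms are binary, $\tow_0(m)=m$, and
$\tow_{h+1}(m)=2^{\tow_h(m)}$. The predicate $\Bit(a,i)$ states that
$\lfloor a/2^i\rfloor$ is odd, $\Squares$ is the set of squares, and $\Exp$ is
the graph of exponentiation. A \emph{built-in predicate} consists of one
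relation on $[n]$ for each $n$. A relation on $\NN$ yields a built-in predicate
by restriction.

We call $R$ \emph{definable} in $\FO(R_1,\dots,R_k)$ if a single formula
defines $R$ in $([n],R_1,\dots,R_k)$ for all $n$. One such logic is at least as
expressive as another iff it defines the other's built-in predicates. Finitely
many values of $n$ can be hard-coded, provided that the corresponding
structures are rigid. This is always so in the presence of $<$.

In $\FO(\Bit)$ one can add and multiply numbers of polynomial size, represented
by tuples (see~\cite{Survey}). Together with Theorem~\ref{thm:classical}, this
gives the following.

\begin{fact}\label{fact:sums}
Suppose that, uniformly for all large $n$, a logic defines $<$ and a copy of
$([m],\Bit)$ for some $m=m(n)\ge1$. Suppose also that it definably represents
every $x\in[n]$ as a sum of a bounded number of elements of this copy. Then it
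defines $\Bit$.
\end{fact}

The reverse of $\omega$ is written $\omega^*$. Every block is finite or has type
$\omega$, $\omega^*$, or $\omega^*+\omega$. The \emph{hull} of a finite subset
of a linear order is the least interval containing it. Its \emph{gaps} are the
open intervals between its consecutive members. For basic facts on linear
orders and their computable presentations we refer to~\cite{Rosenstein}.

\section{Capturing $\FO(\Bit)$ with One Narrow Partial Order}\label{sec:narrow}

This section proves Theorem~\ref{thm:width}(a). Fix $k\ge1$.

We cut $\NN$ into consecutive intervals, called \emph{columns}, taking
$2^{\ell-1}$ columns of length $\ell$ for $\ell=1,2,\dots$ in turn. The first
column of length $\ell$ starts at $e_\ell=(\ell-2)2^{\ell-1}+1$. Let $q(x)$ be
the least number in the column of $x$, let $r(x)=x-q(x)$, and let $r^i$ be the
$i$-th iterate of $r$. Since $e_\ell+1\ge2^{\ell-1}$, we have
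$r(x)\le\log(x+1)$. Induction on $i$ shows that
\begin{equation}\label{eq:step}
 r^i(x)>0\quad\Longrightarrow\quad r^i(x-1)=r^i(x)-1 .
\end{equation}

We write numbers in base $4$, with digit number $0$ the least significant. Let
$C(x)$ be digit number $r(x)$ of the length of the column of $x$. Let $Q(x)$ be
digit number $r(x)$ of the first element of the next column. As
$\ell<4^\ell$ and $e_{\ell+1}<4^\ell$, every column stores both numbers in full.

The \emph{colour} $\chi(x)$ records whether $x$ is a square, the digit $C(x)$,
and, for each $0\le i<k$, the digit $Q(r^i(x))$ and whether $r^{i+1}(x)=0$. We
number the colours $1,\dots,d$, where $d\ge3$, and treat them as unary
predicates. Finally, $E_i(x,y)$ means that $r^i(x)=r^i(y)$.

\begin{lem}\label{lem:counters}
$\Bit$ is definable in $\FO(<,E_k,\chi)$.
\end{lem}

\begin{proof}
We first define $E_i$ from $E_{i+1}$, for $i=k-1,\dots,1$. By \eqref{eq:step},
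the map $r^i$ is an isomorphism from the interval $\{x-r^i(x),\dots,x\}$ onto
$[r^i(x)]$. The colours show where this interval starts and how it splits into
copies of columns. Let $V(x)$ be the copy of the column preceding that of
$r^i(x)$, with $V(x)=\emptyset$ if $r^i(x)=0$. Then
\[
 q(r^i(x))=\sum_{z\in V(x)}Q(r^i(z))\cdot4^{\,r^{i+1}(z)}.
\]
A number is determined by its values under $q$ and $r$. Hence $E_i(x,y)$ holds
iff $E_{i+1}(x,y)$ holds and $V(x)$ and $V(y)$ carry the same non-zero digits
at $E_{i+1}$-equivalent positions. This condition is first-order.

So $E_1$ is definable. Let $0,\dots,m-1$ be the values of $r$ on $[n]$. The
column before that of $n$, if any, has length at most $m$. Thus
$n\le e_{m+1}+m-1<4^m$, and $m$ digits suffice for all numbers in $[n]$. We let
an element $u$ stand for the digit position $r(u)$. Positions can be compared,
because $r(u)<r(v)$ iff $u$ is $E_1$-equivalent to an element preceding $v$ in
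the column of $v$.

The digits of $q(x)$ are given by $Q$ on the column preceding that of $x$,
unless $x=0$. If $r(x)>0$, the digits of $r(x)$ are given by $C$ on any column
of length $r(x)$. Such a column occurs before that of $x$, and it is recognised
by its last element being $E_1$-equivalent to $x-1$. All remaining digits are
$0$.

When two numbers are added, a position receives a carry iff some lower position
has digit sum at least $4$ and all positions in between have digit sum $3$.
This rule defines first the digits of $x=q(x)+r(x)$, and then the relation
$x+y=z$. Since the colours provide $\Squares$, Theorem~\ref{thm:classical}
applies.
\end{proof}

We now store $E_k$ and $\chi$ in an order. Let $c=d+1$. For $x\ge1$ and
$0\le e<c$ put
\[
 R(cx+e)=\begin{cases}0&\text{if }e<\chi(x),\\ r^k(x)+1&\text{otherwise.}\end{cases}
\]
On the first $c$ numbers, let $R(2)=0$ and $R(e)=1$ for $e\ne2$. We let $u\prec v$
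iff $(R(u),u)$ is lexicographically smaller than $(R(v),v)$. Thus
\[
 u\lhd v\iff u<v\ \text{ and }\ R(u)\le R(v).
\]
The function $R$ takes every value infinitely often, so $\prec$ has type
$\omega^2$. On $[n]$ it takes $O(\log^{(k)}n)$ values, and each of its fibres
is a $\lhd$-chain. This gives the bound on the width. By
Theorem~\ref{thm:classical} and the closed form of $e_\ell$, the functions $r$,
$\chi$, and $R$ are definable in $\FO(\Bit)$, and hence so are $\prec$ and
$\lhd$. The next lemma therefore completes the proof of
Theorem~\ref{thm:width}(a).

\begin{lem}
$\Bit$ is definable in $\FO(\lhd)$.
\end{lem}

\begin{proof}
For $n<c$, the structure $([n],\lhd)$ is an initial part of the chain
$0\lhd1\lhd3\lhd4\lhd\cdots$, together with the element $2$ if $n\ge2$. This
element is incomparable with $0$ and $1$ and lies below the rest. These
structures are rigid.

Let $n\ge c$. The minimal elements are $0$ and $2$. The only upper cover of $0$
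is $1$, whereas $2$ has the upper covers $3$ and $c$. So $0$ is definable, and
with it the set $Z=R^{-1}(0)$ of elements incomparable with $0$. For $z\in Z$
we have $z\unlhd u$ iff $z\le u$. Moreover, $R$ is constant on every
$<$-interval disjoint from $Z$. Consequently,
\[
 u<v\iff u\lhd v\ \vee\ \exists z\in Z\,(z\unlhd v\wedge\neg\,z\unlhd u).
\]

We represent $x$ by $\hat x=cx+c-1$. The representatives smaller than $n$ are
the elements $u\ne1$ with $u\notin Z$ and $u+1\in Z$. The colour of $x\ge1$ is
the number of members of $Z$ among $cx,\dots,\hat x$, and the colour of $0$ is a
constant. For $x\le y$ we have $\hat x\unlhd\hat y$ iff $r^k(x)\le r^k(y)$. By
\eqref{eq:step}, for $x<y$ it follows that
\[
 E_k(x,y)\iff \hat x\unlhd\hat y\ \wedge\
 \big(r^k(y)=0\ \vee\ \neg\,\hat x\unlhd\widehat{y-1}\,\big).
\]
Lemma~\ref{lem:counters} now defines $\Bit$ on the representatives. Every
$u\in[n]$ is definably of the form $cx+e$ with $\hat x<n$ and $e<2c$, so
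Fact~\ref{fact:sums} applies.
\end{proof}

\section{Linear Orders That Do Not Capture $\FO(\Bit)$}\label{sec:negative}

The lower bounds on width and on order type both come from one locality lemma.
A chain $A_0\subseteq\dots\subseteq A_\ell\subseteq[n]$ is called
\emph{$b$-separated} if each $A_i$ with $i<\ell$ can be partitioned into at
most $b$ classes whose hulls, with respect to both $<$ and $\prec$, are
contained in $A_{i+1}$.

\begin{lem}\label{lem:local}
Let $\prec$ be a built-in linear order such that $\FO(<,\prec)$ defines
addition. There are constants $\ell,h$ such that, for all $n$ and all $b\ge1$,
every $b$-separated chain $A_0\subseteq\dots\subseteq A_\ell\subseteq[n]$ with
$|A_\ell|\le n/2$ satisfies $|A_0|\le\tow_h(b)$.
\end{lem}

\begin{proof}
Let $\varphi(x,y,z)$ define $x+y\equiv z\pmod{n+1}$, let $\rho$ be its
quantifier rank, and let $\ell=2^\rho$. Expand $\mathcal A=([n],<,\prec)$ to
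$\mathcal A^*$ by unary predicates for all the $A_i$ and all their classes.
These are $O(b)$ predicates, so there are $2^{O(b)}$ atomic types of
$(\rho+1)$-tuples. Each quantifier costs one further exponential. Hence, for a
suitable $h$, the elements of $\mathcal A^*$ have at most $\tow_h(b)$ types of
rank $\rho$.

Suppose that $|A_0|>\tow_h(b)$, and take distinct $x,x'\in A_0$ of the same
type. As $2|A_\ell|<n+1$, there are $y,z\notin A_\ell$ with
$x+y\equiv z$. We show that the duplicator wins the $\rho$-round
Ehrenfeucht--Fra\"\i ss\'e game on $(\mathcal A,x,y,z)$ and
$(\mathcal A,x',y,z)$. This yields the contradiction $x'+y\equiv z$.

The \emph{level} of an element is the least $i$ such that it lies in $A_i$, or
$\ell+1$ if there is none. The duplicator classifies the chosen pairs as
\emph{low} or \emph{high}. Initially $(x,x')$ is low, and $(y,y)$ and $(z,z)$
are high. She answers low moves by her winning strategy on $(\mathcal A^*,x)$
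and $(\mathcal A^*,x')$, which preserves levels. She answers high moves by the
same element. With $j$ rounds left, she ensures that every high level exceeds
every low level by more than $2^j$. To maintain this, she declares the next move
low iff its level is at most $2^{j-1}$ above the greatest low level so far.

At the end, the low pairs form a partial isomorphism, and so do the high pairs.
Consider a low pair $(u,u')$ of level $i$ and a high pair $(w,w)$. Then
$i<\ell$, the elements $u,u'$ lie in the same class of $A_i$, and
$w\notin A_{i+1}$. So $w$ is outside both hulls of that class, and it compares
with $u$ and $u'$ in the same way.
\end{proof}

The structure $([n],<,\prec)$ \emph{contains} a permutation of length $m$ if it
has a substructure with $m$ elements whose two orders differ by this
permutation. We need a theorem of Guillemot and Marx
\cite[Sections 3 and 4]{GM}. If $([n],<,\prec)$ fails to contain some
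permutation of length $m\ge2$, then one can pass from the partition of $[n]$
into singletons to the partition $\{[n]\}$, merging two classes at a time, so
that the following holds at all times and in each of the two orders: the hull
of any class meets the hulls of fewer than $d=2^{O(m\log m)}$ other classes.

\begin{thm}\label{thm:patterns}
Let $\prec$ be a built-in linear order such that $\FO(<,\prec)$ defines
addition. There is a $k$ such that $([n],<,\prec)$ contains all permutations of
length $m$ whenever $n\ge\tow_k(m)$.
\end{thm}

\begin{proof}
Suppose that a permutation of length $m\ge2$ is missing. Put $b=(2d)^\ell$ and
$N=\tow_h(b)+1$, with $\ell,h$ from Lemma~\ref{lem:local}. It suffices to show
that $n<4Nb$, and we may assume $n\ge N$.

Take the first partition that has a class $A_0$ of size at least $N$. All its
classes have size below $2N$. Let $A_{i+1}$ be the union of the classes whose
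hull, in one of the two orders, meets the hull of a class contained in $A_i$.
Then $A_i$ consists of at most $(2d)^i$ classes, and
$A_0\subseteq\dots\subseteq A_\ell$ is $b$-separated. Lemma~\ref{lem:local}
gives $n/2<|A_\ell|<2Nb$.
\end{proof}

The decreasing permutations yield Theorem~\ref{thm:width}(b). Since every
$\FO(\Bit)$-definable order on $\NN$ is computable, the next theorem yields both
``only if'' parts of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:necessary}
Let $\prec$ be a linear order on $\NN$ such that $\FO(<,\prec)$ defines
addition. Then $\prec$ has infinitely many blocks. If $\prec$ is computable, it
has a $\emptyset'$-computable block bound.
\end{thm}

\begin{proof}
For $b\ge1$ let $n_0(b)=\tow_h(b)$. If $n_i(b)$ is defined, let $n_{i+1}(b)$ be
the least $n\ge n_i(b)$ such that $[n_i(b)]$ can be partitioned into at most
$b$ classes whose $\prec$-hulls in $\NN$ are contained in $[n]$. Such an $n$
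exists iff $[n_i(b)]$ meets at most $b$ blocks.

If $n_\ell(b)$ were defined, the sets $[n_i(b)]$ would contradict
Lemma~\ref{lem:local} in the universe $[2n_\ell(b)+2]$. So for every $b$, one of
these sets meets more than $b$ blocks.

Now let $\prec$ be computable. The condition on $n$ above is $\Pi^0_1$, so each
function $n_i$ is partial $\emptyset'$-computable. Let $j<\ell$ be greatest such
that $n_j$ has infinite domain, and fix $b_0\ge1$ above the domain of
$n_{j+1}$. Given $b$, we use $\emptyset'$ to search for some
$b'\ge\max(b,b_0)$ in the domain of $n_j$, and put $g(b)=n_j(b')$. As
$n_{j+1}(b')$ is undefined, $[g(b)]$ meets more than $b$ blocks.
\end{proof}

The block bound cannot be omitted from Theorem~\ref{thm:main}(b). To show this,
we use the familiar device of coding numbers by the sizes of finite blocks
(cf.~\cite{Lerman}).

\begin{prop}\label{prop:example}
There is a computable linear order with infinitely many blocks such that none
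of its computable copies has a $\emptyset'$-computable block bound.
\end{prop}

\begin{proof}
By a theorem of Tennenbaum (see \cite[Chapter 16]{Rosenstein}), there is a
computable order of type $\omega+\omega^*$ whose $\omega$-part is not
computable. Relativising, we obtain a $\emptyset''$-computable order $K$ of this
type on $\NN$ whose $\omega$-part is not $\emptyset''$-computable. We may assume
that $0$ is its least element. We first build a computable order of the form
\begin{equation}\label{eq:example}
 \sum_{x\in K}\big(G_x+\omega+(x+1)+\omega^*\big)\ +\ G,
\end{equation}
where $G$ and each $G_x$ is finite, possibly empty, or of type $\omega^*$.

By the limit lemma, the restrictions $K|[x]$ have a $\emptyset'$-computable
approximation. Let $H(x)$ be the pair consisting of $K|[x]$ and the least stage
from which its approximation is constant. The graph of $H$ is $\Pi^0_2$. A
\emph{node with label $x$} is a sequence $(\sigma_0,\dots,\sigma_x)$ of pairs
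with $\sigma_0=H(0)$ whose first components are linear orders on
$[0],\dots,[x]$, each extending the previous one and having least element $0$.
A node is \emph{true} if it is an initial segment of $H$, and \emph{false}
otherwise. As truth is $\Pi^0_2$, we can give each node a computable
non-decreasing counter that is unbounded iff the node is true.

We enumerate the node $(H(0))$ first. Any other node is enumerated once its
parent has been enumerated and the counters of all its non-empty initial
segments exceed its code number. Thus all true nodes are enumerated, while each
false node has only finitely many enumerated extensions. When a node with label
$x$ is enumerated, let $y$ be the immediate predecessor of $x$ in its last
order. We place the node immediately after its initial segment with label $y$.
In this way the true nodes are ordered like $K$.

Consider the stretch that begins at a newly placed false node and stops just
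before the next true node, or at the end of the order. Any node that enters this
stretch later extends one of its present members. Hence the stretch remains
finite and contains only false nodes. So every maximal interval of false nodes
is finite or of type $\omega^*$, and it directly precedes a true node or the
end.

Finally, replace each node with label $x$ by a left part, a middle part of
$x+1$ points, and a right part. Whenever its counter increases, add a point to
each outer part, next to the middle part. The resulting computable order has
the form \eqref{eq:example}. It has exactly one block of each finite size
$x+1$, namely the displayed one.

Suppose that a computable copy has a $\emptyset'$-computable block bound $g$.
Call a point \emph{early} if only finitely many blocks lie below it, and
\emph{late} if only finitely many lie above it. Every point is exactly one of
the two. A point $v$ is early iff
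\[
 \exists a\,\forall b:\ [g(b)]\text{ contains at least $b-a$ points above $v$
 from pairwise different blocks.}
\]
Lying in different blocks is $\Pi^0_2$, and the graph of $g$ is $\Delta^0_2$.
So being early is $\Sigma^0_3$. By symmetry so is being late, and therefore
$\emptyset''$ decides which points are early. Moreover, $\emptyset''$ can find
the block of size $x+1$, since it is $\Pi^0_2$ whether a given finite set is a
block. This block is early iff $x$ lies in the $\omega$-part of $K$, which
contradicts the choice of $K$.
\end{proof}

\section{Capturing $\FO(\Bit)$ with a Prescribed Order Type}\label{sec:types}

It remains to prove the ``if'' parts of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:sufficient}
Let $L$ be a linear order on $\NN$ with a block bound $g$. There is an order
$\prec$ on $\NN$, isomorphic to $L$, such that $\FO(<,\prec)$ defines $\Bit$. If
$L$ is computable and $g$ is $\emptyset'$-computable, then $\prec$ can be chosen
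definable in $\FO(\Bit)$.
\end{thm}

The idea is to cut $\NN$ into finite eras, each of which carries its own
arithmetic. The difficulty is to compare numbers across eras. A new era can
refer to an old element by placing a point next to it, but doing this infinitely
often might change the order type. We therefore do it only finitely often for
each element. Afterwards, two eras communicate by counting how often their
points alternate. The block bound ensures that they alternate often enough.

We refer to the additional hypothesis of the theorem as the \emph{effective
setting}. Enlarging $g$ if necessary, we write $g(b)=\lim_m g_m(b)$ with
$g_m(b)$ non-decreasing in $m$. In the effective setting we take $g_m(b)$ to be
computable; otherwise we let $g_m=g$. There are two cases.

\begin{enumerate}[\textit{Case} 1.]
\item All blocks of $L$ are infinite.
\item $L$ has a finite block. As $L$ is infinite, one end of this block has
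points beyond it, but no nearest such point. Reversing an order does not affect
definability. After a possible reversal and an exchange of two numbers, we may
thus assume that $0$ is not the maximum of $L$ and has no immediate successor.
\end{enumerate}

\paragraph{Cells and eras.}
\emph{Cell} $x$ consists of the numbers $13x,\dots,13x+12$. The first twelve
form its \emph{body}, and $p_x=13x+12$ is its \emph{pointer}. We write
$w_x=13x$. We shall choose $0=a_0<a_1<\cdots$. \emph{Era} $s$ consists of the
cells $x$ with $a_s\le x<a_{s+1}$, and $x-a_s$ is the \emph{offset} of such a
cell. Each pointer will be a \emph{link}, a \emph{copy}, or \emph{idle}. A cell
$x$ of era $s$ has four flags, which tell whether $x=a_s$, whether $x=2a_s$,
whether $p_x$ is a link, and whether $p_x$ is a copy.

The \emph{workspace} $W_s$ consists of the bodies and the idle pointers of era
$s$. To order it, fix an order $\prec_*$ such that $\FO(<,\prec_*)$ and
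$\FO(\Bit)$ are equally expressive, e.g., one from Section~\ref{sec:narrow}.
Members of $W_s$ from different cells compare as their offsets do in $\prec_*$.
Inside a cell, an idle pointer comes last. The body is ordered in a fixed way
so that the eleven comparisons between consecutive numbers are
\begin{equation}\label{eq:pattern}
 \dn\ \up\ \up\ \up\ \dn\ \varepsilon_1\ \varepsilon_2\ \dn\
 \varepsilon_3\ \varepsilon_4\ \dn .
\end{equation}
Here $\up$ means $y\prec y+1$, $\dn$ means $y+1\prec y$, and the
$\varepsilon_i\in\{\up,\dn\}$ encode the flags.

\paragraph{The construction.}
Stage $s$ inserts the numbers of era $s$ into the finite order built so far. It
also provides a number $m_s$, an index $t(s+1)\le s$, and an isomorphism $f_s$
from a part of this order onto $L|[m_s]$. In Case~1, the domain of $f_s$ is the
set of copies placed so far. In Case~2, it is the set of all numbers placed so
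far except those of $W_s$.

At stage $0$ let $a_1=1$, $m_0=0$, and $t(1)=0$. The pointer $p_0$ is a copy
with $f_0(p_0)=0$, and $W_0$ is put after it. Stage $s\ge1$ has four steps. For
$t<s$ we write $b_t=14a_{t+1}$.

\begin{enumerate}[(1)]
\item \emph{Links.} For each $i<a_s-a_{t(s)}$, the pointer $p_{a_s+i}$ becomes
a link to cell $a_s-1-i$. It is inserted immediately before $w_{a_s-1-i}$. Thus
era $s$ has links to exactly the cells of the eras $t(s),\dots,s-1$.

\item \emph{Embedding.} In Case~1 let $f=f_{s-1}$. In Case~2 let
$J_t=\{y:p_0\prec y\preceq\max_\prec W_t\}$. By step (4) below, we have
$J_0\supseteq J_1\supseteq\cdots$. So $W_{s-1}$ and the new links lie in
$J_{t(s)}$. Let $f$ agree with $f_{s-1}$ outside $J_{t(s)}$. Let it map
$J_{t(s)}$ increasingly to points of $L$ that lie above $0$, but below every
point of $[m_{s-1}]$ that lies above $0$. There are infinitely many such points,
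and $f$ is an embedding.

\item \emph{Copies.} Let $m_s$ be the least $m>m_{s-1}$ such that $[m]$ contains
the range of $f$ and the following holds for every $t<s$:
\begin{quote}
$g_m(b_t)\le m$, and at least $b_t$ gaps of $[g_m(b_t)]$ in $L$ contain a point
of $[m]$ outside the range of $f$.
\end{quote}
All large $m$ qualify, since $[g(b_t)]$ has at least $b_t$ infinite gaps. For
each point of $[m_s]$ outside the range of $f$, in turn, create a copy and map
it to that point. Insert it immediately before the element with the next larger
image, or at the very end if there is none. This extends $f$ to $f_s$. Let
$t(s+1)$ be the least $t<s-1$ with $g_{m_s}(b_t)\ne g_{m_{s-1}}(b_t)$, and let
$t(s+1)=s-1$ if there is none.

\item \emph{Workspace.} Choose $T_s>a_s+m_s$ and put
\[
 z_s=2^{T_s^2},\qquad a_{s+1}=a_s+2^{(26z_s)^2}.
\]
The copies just created become the pointers of the cells $z_s,z_s+1,\dots$.
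These cells lie strictly between $2a_s$ and $2z_s$. All remaining pointers of
era $s$ are idle. Insert $W_s$, as an interval, immediately after its
\emph{anchor}. This is the copy with image $s-1$ in Case~1, and $p_0$ in Case~2.
\end{enumerate}

In the effective setting, one Turing machine carries out all stages in
succession. After step (3) of stage $s$ it prints, in unary, a \emph{table}.
This contains $a_0,\dots,a_s$, the indices $t(1),\dots,t(s+1)$, the order built
so far, and the anchors of $W_s$ and $W_{s+1}$. The new copies are listed by
their order of creation. We let $T_s$ be the total number of steps up to the
completion of this table, where the machine idles if necessary to make
$T_s>a_s+m_s$. It keeps a clock on an extra tape, so that $T_s$ is available in
step (4).

For each $t$, the value $g_{m_s}(b_t)$ changes only finitely often. Therefore
$t(s)\to\infty$.

\begin{lem}\label{lem:stable}
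Let $1\le u<s$, and suppose that $t(u)\le t<t(v)$ for all $v$ with $u<v\le s$.
Then $f_s^{-1}$ and $f_u^{-1}$ agree on $[m_{u-1}]$.
\end{lem}

\begin{proof}
In Case~1, $f_s$ extends $f_u$. Consider Case~2. As $t<t(u+1)\le u-1$, the
workspace $W_{t+1}$ was placed before stage $u$, and it lies in $J_{t(u)}$. By
step (2), $f_u$ maps its maximum below every point of $[m_{u-1}]$ that lies
above $0$. Hence $f_u^{-1}([m_{u-1}])$ is disjoint from $J_{t+1}$. The stages
$u+1,\dots,s$ change images only inside $J_{t+1}$.
\end{proof}

\begin{lem}\label{lem:type}
The order $\prec$ is isomorphic to $L$.
\end{lem}

\begin{proof}
In Case~1, the union of the $f_s$ is an isomorphism from the copies onto $L$.
Each copy is directly followed by an interval consisting of at most two
workspaces and the links to their cells. No later copy is inserted into this
interval or directly in front of it, and the interval is finite because
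$t(s)\to\infty$. So $\prec$ arises from $L$ by replacing each point with a
non-empty finite chain. This preserves the type of every infinite block, and
hence the type of $L$.

In Case~2, a number placed before $W_t$ lies outside $J_t$. Since
$t(s)\to\infty$, the maps $f_s$ converge pointwise to an embedding of
$(\NN,\prec)$ into $L$. Furthermore, infinitely many $u$ satisfy $t(u)<t(v)$
for all $v>u$. For each of them, Lemma~\ref{lem:stable} shows that the range of
the limit contains $[m_{u-1}]$. Thus the limit is onto.
\end{proof}

\begin{lem}\label{lem:uniform}
In the effective setting, $\prec$ is definable in $\FO(\Bit)$.
\end{lem}

\begin{proof}
The first $\lfloor\sqrt{\log n}\rfloor$ steps of the machine form a tableau of
$O(\log n)$ bits. In $([n],\Bit)$, this tableau can be guessed with a bounded
number of variables and verified locally. For large $n$ we can therefore
define $T_s$, and read the table of stage $s$, for the greatest $s$ with
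$z_s\le n$.

As $n<z_{s+1}$, the numbers of $[n]$ not covered by this table belong to $W_s$,
to the links of era $s+1$, or to $W_{s+1}$. Using Theorem~\ref{thm:classical},
we define $z_s$, and also $a_{s+1}$ if it is at most $n$. This gives the numbers
of the copies of era $s$, and the offsets and flags of all visible cells of the
eras $s$ and $s+1$. The orders inside the two workspaces are then definable,
because $\prec_*$ is.

The order on $[n]$ is obtained from the table by three insertions, restricted
to $[n]$. First $W_s$ is put after its anchor. Then each link $p_{a_{s+1}+i}$
is put before $w_{a_{s+1}-1-i}$. Finally $W_{s+1}$ is put after its anchor.
Each of these insertions is first-order.
\end{proof}

To define $\Bit$, we need the alternations mentioned at the outset. For
$u\ge1$, let $F_u$ consist of all numbers of the eras $t(u),\dots,u-1$ together
with the links and copies of era $u$. Let $P_u\subseteq F_u$ be the set of
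copies of era $u$. For $u<s$, a \emph{crossing} of $F_u$ and $P_s$ is a pair
$(y,y')\in F_u\times P_s$ with $y\prec y'$ and no element of $F_u\cup P_s$ in
between.

\begin{lem}\label{lem:crossings}
Let $1\le u<s$, and suppose that $t(u)\le t<t(v)$ for all $v$ with
$u<v\le s+1$. Then $F_u$ and $P_s$ have at least $a_{t+1}$ crossings.
\end{lem}

\begin{proof}
We have $t<u-1$. By step (3) and the choice of $t(u+1),\dots,t(s+1)$,
\[
 g_{m_s}(b_t)=g_{m_{u-1}}(b_t)\le m_{u-1}.
\]
At least $b_t$ gaps of $[g_{m_s}(b_t)]$ contain the $f_s$-image of a member of
$P_s$. By Lemma~\ref{lem:stable}, the $f_s$-preimages of their lower ends belong
to the domain of $f_u$. So each of these preimages lies in $F_u$ or in an era
before $t(u)$. The latter eras contain fewer than $13a_{t+1}$ numbers. Hence
for at least $a_{t+1}$ of the gaps the preimage lies in $F_u$. For each such
gap, the interval from this preimage to the member of $P_s$ contains a
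crossing, and these intervals are disjoint.
\end{proof}

\begin{lem}\label{lem:decode}
$\Bit$ is definable in $\FO(<,\prec)$.
\end{lem}

\begin{proof}
We consider only the cells contained in $[n]$. Let the last of them belong to
era $s+1$; we may assume $s\ge2$. Formulas refer to an era by its first cell.

The two comparisons of a pointer with its $<$-neighbours are flanked by $\dn$ on
both sides. So $\up\up\up$ occurs only at the place shown in
\eqref{eq:pattern}. This defines the cells, their flags, and the eras. Within an
era, the elements $w_x$ are ordered like an initial part of $(\NN,<,\prec_*)$.
Consequently, in every era we can define arithmetic on the visible offsets. We
now connect these arithmetics in four steps.

\emph{(i) Consecutive eras.} The target of a link $p$ of era $u$ is definable:
among the cells $x$ before era $u$, it is the one for which $w_x$ is
$\prec$-least above $p$. The link at offset $i$ leads to the cell $i$ places
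before the last cell of era $u-1$. Using subtraction in era $u-1$, we can thus
define equality of offsets between the eras $u-1$ and $u$. This includes
$u=s+1$.

\emph{(ii) Names and counting.} The \emph{name} of a number $j$ in era $u$ is
the cell with offset $j$. Let $1\le u\le s$. The name of $a_u$ in era $u$ is
flagged. If the link at offset $i$ leads to cell $x$, then $x=a_u-1-i$, so we can
define the name of $x$ in era $u$ from the cell $x$. The same holds for a cell
$x=a_u+i$ that carries a link or copy of era $u$. Hence we can define the name
in era $u$ of every $y\in F_u$.

All members of $F_u$ are smaller than $26z_u$. By the choice of $a_{u+1}$, a
single offset of era $u$ can encode any binary relation on $[26z_u-1]$, and in
particular a bijection from a given subset onto an initial segment. So for
every subset of $F_u$ definable with parameters, the name of its cardinality in
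era $u$ is definable.

\emph{(iii) Every cell $x<a_s$ has a definable name in era $s$.} Let $x$ lie in
era $t$, and let $u\le s$ be greatest such that era $u$ has a link to $x$. It
exists, because era $t+1$ has such a link. If $u\ge s-1$, we use (ii) and (i).

Otherwise Lemma~\ref{lem:crossings} applies to $u$ and $s-1$. It shows that
$F_u$ and $P_{s-1}$ have at least $a_{t+1}>x$ crossings. For $z\in[n]$, let
$\kappa(z)$ be the number of those crossings $(y,y')$ with $y'\prec z$. The
function $\kappa$ takes the value $x$. Counting first components, we can define
the name of $\kappa(z)$ in era $u$. Counting second components, we can define
its name in era $s-1$. So we guess $z$, check in era $u$ that $\kappa(z)=x$,
and obtain the name of $x$ in era $s-1$. By (i) we pass to era $s$.

\emph{(iv) The whole universe.} Take the longer of era $s$ and the visible part
of era $s+1$. By (i), the offsets of both can be moved into it. By (iii), each
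cell before era $s$ is represented by one such offset. A cell with offset $i$
in era $s$ is $a_s+i$, and a cell with offset $i$ in era $s+1$ is
$a_s+(a_{s+1}-a_s-1)+1+i$. All summands are definable offsets. Finally, every
number in $[n]$ is definably of the form $13x+e$, where $x$ is one of our cells
and $e<26$. Fact~\ref{fact:sums} now defines $\Bit$.
\end{proof}

Lemmas~\ref{lem:type}, \ref{lem:uniform}, and~\ref{lem:decode} prove
Theorem~\ref{thm:sufficient}. Every order on $\NN$ with infinitely many blocks
has a block bound, so Theorem~\ref{thm:main} follows from
Theorems~\ref{thm:necessary} and~\ref{thm:sufficient}.

\begin{cor}
An ordinal $\alpha$ is the type of an order $\prec$ on $\NN$ for which
$\FO(<,\prec)$ and $\FO(\Bit)$ are equally expressive if, and only if,
$\omega^2\le\alpha<\omega_1^{\mathrm{CK}}$. There is also such an order that is
isomorphic to the rationals.
\end{cor}

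\begin{proof}
Ordinals below $\omega^2$ have finitely many blocks, and ordinals from
$\omega_1^{\mathrm{CK}}$ on have no computable copy. Any other ordinal is
$\omega^2+\beta$ with $\beta$ computable. The standard copy of $\omega^2$,
followed by a computable copy of $\beta$, has a computable block bound. In the
rationals all blocks are singletons, so $g(b)=b$ is a block bound.
\end{proof}

\section{Final Remarks}\label{sec:final}

We have classified the order types with which a second linear order can capture
$\FO(\Bit)$ (Theorem~\ref{thm:main}), and we have shown that the iterated
logarithms mark the threshold for the width of the intersection of the two
orders (Theorem~\ref{thm:width}).

Our lower bounds use only the definability of addition. So, as far as order
types are concerned, addition is no cheaper than full arithmetic. If $\prec$ is
computable and $\FO(<,\prec)$ defines addition, then
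Theorems~\ref{thm:necessary} and~\ref{thm:sufficient} yield an isomorphic order
that, together with $<$, captures exactly $\FO(\Bit)$.

\end{document}
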